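\documentclass[12pt]{amsart}
\usepackage{amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corD}{Corollary D}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{stp}[thm]{Setup}
\newtheorem{fct}[thm]{Facts}
\newtheorem{obs}[thm]{Observation}
\newtheorem{exa}[thm]{Example}

\newcommand{\A}{\mathcal{A}_C}
\newcommand{\B}{\mathcal{B}_C}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
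\newcommand{\fb}{\mathfrak{b}}
\newcommand{\Lt}{\otimes^{\mathbf{L}}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\RHom}{\operatorname{\mathbf{R}Hom}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}

\title{Envelopes by Auslander and Bass classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly when the Auslander class and the Bass class of a semidualizing complex over a commutative noetherian ring are enveloping. We also show that the Bass class is always the right half of a complete cotorsion pair, and we determine when this pair is perfect. For semidualizing modules we settle the same questions over every commutative ring.
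\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

\noindent
A semidualizing complex $C$ over a commutative noetherian ring $R$ determines two classes of modules, the \textsl{Auslander class} $\A$ and the \textsl{Bass class} $\B$; see Christensen \cite{Chr}.

\medskip\noindent
For a semidualizing \textsl{module}, Enochs--Holm \cite[thm.\,3.11 and 3.12]{EH} proved that $(\A,\A^\perp)$ is a perfect cotorsion pair and that both $\A$ and $\B$ are preenveloping. Holm--J{\o}rgensen \cite[thm.\,3.2]{HJ} extended this to complexes and showed that $\B$ is covering. Huang \cite{Hua} reached the same conclusions for the semidualizing bimodules of Holm--White \cite{HW}. For bimodules, Sun \cite{Sun} described $\A$ as a left and $\B$ as a right $\Ext$--orthogonal class.

\medskip\noindent
So covers by both classes always exist, but on the other side these results give only preenvelopes. The one general result on envelopes that we know of is \cite[thm.\,3.7]{Hua}: for a bimodule $C$, if $\B$ is enveloping then so is $\A$. Huang leaves the converse open.

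\medskip\noindent
We give necessary and sufficient conditions for the existence of envelopes. They involve two sets of prime ideals,
\begin{align*}
V_C&=\{\p \mid \pd_{R_\p}C_\p=\infty\},\\
Z_C&=\{\p \mid \depth R_\p=0 \text{ and the complex $C_\p$ is Cohen--Macaulay}\}.
\end{align*}
One has $Z_C=\Min R$ if $C$ is a module, and $Z_C=\Ass R$ if $C$ is dualizing. The first two main results are Theorems \eqref{thm:A} and \eqref{thm:B}:

\begin{thmA}
For a semidualizing complex $C$ over a commutative noetherian ring $R$, the class $\A$ is enveloping if and only if $V_C\subseteq\Min R$.
\end{thmA}

\begin{thmB}
For a semidualizing complex $C$ over a commutative noetherian ring $R$, the pair $({}^\perp\B,\B)$ is a complete hereditary cotorsion pair. Moreover:
\begin{itemize}
\item[(a)] $\B$ is enveloping if and only if $V_C\subseteq Z_C$ and the open set $\Spec R\setminus V_C$ is affine.
\item[(b)] The pair is perfect if and only if $Z_C=\Spec R$.
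\end{itemize}
\end{thmB}

\noindent
For modules, Theorem \eqref{thm:C} removes the noetherian hypothesis:

\begin{thmC}
For a semidualizing module $C$ over any commutative ring $R$, the following are equivalent:
\begin{itemize}
\item[(i)] $\B$ is enveloping.
\item[(ii)] $\A$ is enveloping.
\item[(iii)] $R\cong R'\times R''$, where $R'$ is a perfect ring and $R''\otimes_RC$ is projective.
\end{itemize}
\end{thmC}

\noindent
Thus the converse of Huang's implication holds over commutative rings. It fails for bimodules in general, see Example \eqref{exa:nc}; we do not obtain a criterion over non-commutative rings. As part of Corollary \eqref{cor:G} we have:

\begin{corD}
Over a Cohen--Macaulay local ring $R$ with a dualizing module, the modules of finite Gorenstein flat (respectively, Gorenstein injective) dimension form an enveloping class if and only if $R$ is Gorenstein or artinian.
\end{corD}

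\noindent
The closest model for these criteria is the work of Bazzoni--Le Gros \cite{BL}, who characterize enveloping $1$--tilting classes by a flat epimorphism together with a perfectness condition. Like them, we start from the T--nilpotence of direct sums of envelopes \cite[sec.\,1.4]{Xu}. We combine it with a mapping cone construction, which forces the modules in a minimal coresolution to decompose in the way injective modules do.

\section{Preliminaries}

\noindent
Here we fix notation and state the known results that the proofs rely on.

\begin{stp}
The ring $R$ is commutative. Unless stated otherwise it is noetherian, and $C$ is a semidualizing complex for $R$. A factor in a product of rings is allowed to be zero.

Complexes are graded homologically, except for coresolutions, and $\sup$ and $\inf$ refer to the degrees of non-zero homology. We put $M^+=\Hom_\ZZ(M,\mathbb{Q}/\ZZ)$. For $Z=V(\fa)$ we write $\Gamma_\fa=\Gamma_Z$ for the torsion functor and $H^j_\fa=H^j_Z$ for local cohomology. The derived functor $\RG_\fa$ is given by tensoring with a \v{C}ech complex.
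\end{stp}

\begin{dfn}
A complex $C$ with finitely generated total homology is \emph{semidualizing} if the homothety $R\to\RHom_R(C,C)$ is invertible in the derived category.

The \emph{Auslander category} consists of the homologically bounded complexes $M$ for which $C\Lt_RM$ is homologically bounded and the unit $M\to\RHom_R(C,C\Lt_RM)$ is invertible. The \emph{Bass category} consists of the homologically bounded $N$ for which $\RHom_R(C,N)$ is homologically bounded and the counit
\[
\varepsilon\colon C\Lt_R\RHom_R(C,N)\longrightarrow N
\]
is invertible. The modules in these categories form the classes $\A$ and $\B$. They do not change when $C$ is shifted.

The complex $C_\p$ is \emph{Cohen--Macaulay} if $\RG_\p C_\p$ has homology in only one degree.
\end{dfn}

\begin{fct}\label{fct:C}
(a) The Bass category is triangulated, and it contains $C$ and all injective modules \cite[sec.\,4]{Chr}. In particular, if two terms of a short exact sequence are in $\B$, then so is the third. The category is stable under tensoring with a bounded complex of flat modules, since this operation commutes with $\RHom_R(C,-)$ on bounded complexes.

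(b) For $N\in\B$ one has $\inf\RHom_R(C,N)\geqslant-\sup C$; see \cite[prop.\,(4.8)]{Chr}.

(c) Both $\A$ and $\B$ are closed under direct sums, and $M\in\A$ if and only if $M^+\in\B$; see \cite[prop.\,2.4]{HJ}.

(d) Each $C_\p$ is semidualizing for $R_\p$, and by \cite[cor.\,(3.2)]{Chr},
\[
\sup\RG_\p C_\p=-\depth_{R_\p} C_\p=\inf C_\p-\depth R_\p .
\]
\end{fct}

\begin{obs}\label{obs:VZ}
(a) The set $V_C$ is closed, since its complement is a union of free loci of syzygies of $C$. Let $\p\notin V_C$. Then $R_\p\simeq\RHom(C_\p,R_\p)\Lt C_\p$, so the Betti numbers of $C_\p$ add up to $1$, and $C_\p$ is a shift of $R_\p$. Hence every $R_\p$--module $N$ is in $\B$. As $\Ext^1_{R_\p}(X_\p,N)\cong\Ext^1_R(X,N)$, it follows that $X_\p$ is free whenever $\Ext^1_R(X,\B)=0$.

(b) By \eqref{fct:C}(d), one has $\p\in Z_C$ if and only if $\inf\RG_\p C_\p\geqslant\inf C_\p$. In that case the homology of $\RG_\p C_\p$ sits in degree $\inf C_\p$.

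(c) One has $\Min R\subseteq Z_C\subseteq\Ass R$, so $Z_C$ is finite. Indeed, let $\p$ be minimal and put $i=\inf C_\p$ and $s=\sup C_\p$. Then
\[
H_{s-i}\RHom(C_\p,C_\p)\cong\Hom(H_i(C_\p),H_s(C_\p))\neq0,
\]
so $s=i$, and $C_\p$ is a shift of a module of finite length.

If $C$ is a module, then $C_\p$ has the same depth and dimension as $R_\p$, so $Z_C=\Min R$. If $C$ is dualizing, then every $C_\p$ is Cohen--Macaulay, so $Z_C=\Ass R$.
\end{obs}

\begin{dfn}
Let $\E$ be a class of modules. A map $u\colon M\to E$ with $E\in\E$ is an \emph{$\E$--preenvelope} if all maps from $M$ to modules in $\E$ factor through $u$. It is an \emph{$\E$--envelope} if, in addition, $gu=u$ forces $g\colon E\to E$ to be invertible. The class is \emph{enveloping} if all modules have $\E$--envelopes. \emph{Covers} and \emph{covering} classes are defined dually.

The symbol $\perp$ denotes orthogonality with respect to $\Ext^1_R$. A \emph{cotorsion pair} $(\X,\E)$ satisfies $\X^\perp=\E$ and $\X={}^\perp\E$. It is \emph{hereditary} if $\Ext^j_R(\X,\E)=0$ for all $j>0$, and \emph{perfect} if $\X$ is covering and $\E$ is enveloping. It is \emph{complete} if every module $M$ fits into exact sequences
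\[
0\to M\to E\to X\to0\quad\text{and}\quad 0\to E'\to X'\to M\to0
\]
with $E,E'\in\E$ and $X,X'\in\X$.
\end{dfn}

\begin{fct}\label{fct:env}
(a) If $M$ has an $\E$--envelope and $u\colon M\to E$ is an $\E$--preenvelope, then $E=E'\oplus K$, where $u(M)\subseteq E'$ and $M\to E'$ is an envelope \cite[prop.\,1.2.2]{Xu}.

(b) If $(\X,\E)$ is a cotorsion pair, then $\E$--envelopes are injective with cokernel in $\X$ \cite[lem.\,2.1.2]{Xu}. Conversely, an injection into a module of $\E$ with cokernel in $\X$ is a preenvelope.

(c) Every class ${}^\perp\N$ is closed under transfinite extensions. For every set $\cS$ of modules, the cotorsion pair $({}^\perp(\cS^\perp),\cS^\perp)$ is complete \cite[lem.\,1 and thm.\,10]{ET}.

(d) Let $\LL$ be closed under extensions and direct limits. If $M$ embeds in a module of $\LL^\perp$ with cokernel in $\LL$, then $M$ has an $\LL^\perp$--envelope. A complete cotorsion pair whose left half is closed under direct limits is perfect. See \cite[thm.\,2.2.6 and 2.2.8]{Xu}.

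(e) A commutative ring with Jacobson radical $J$ is \emph{perfect} if it is semisimple modulo $J$ and $J$ is T--nilpotent. Equivalently, all modules have projective covers; equivalently, all flat modules are projective \cite[thm.\,P]{Bas}. A noetherian perfect ring is artinian.
\end{fct}

\noindent
The argument for the next lemma is known; compare Gillespie \cite{Gil}.

\begin{lem}\label{lem:lim}
Let $\N$ be a class of modules, and let $\Y$ consist of all $Y$ with $\Ext^j_R(Y,\N)=0$ for $j>0$. If $\Y$ contains the cokernel of every pure monomorphism between its members, then $\Y$ is closed under direct limits.
\end{lem}

\begin{proof}
By \cite[cor.\,1.7]{AR} it is enough to treat a well-ordered system $(Y_\alpha)_{\alpha<\lambda}$ in $\Y$. For $\beta\leqslant\lambda$ consider the pure exact sequence
\[
0\longrightarrow K_\beta\longrightarrow\bigoplus_{\alpha<\beta}Y_\alpha\longrightarrow L_\beta=\varinjlim_{\alpha<\beta}Y_\alpha\longrightarrow0 .
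\]
The $K_\beta$ form a continuous chain. Projection identifies $K_{\beta+1}$ with $\bigoplus_{\alpha<\beta}Y_\alpha$, so $K_{\beta+1}/K_\beta\cong L_\beta$. By induction on $\lambda$ we may assume that $L_\beta\in\Y$ for $\beta<\lambda$. Applying \eqref{fct:env}(c) to the modules in $\N$ and their cosyzygies gives $K_\lambda\in\Y$. Hence $L_\lambda\in\Y$.
\end{proof}

\section{Mapping cones on a minimal coresolution}

\noindent
The goal of this section is Proposition \eqref{prp:cone}, the source of all our obstructions to the existence of envelopes. Here $R$ is any commutative ring, and $\E$ is an enveloping class which is closed under direct sums.

\begin{dfn}
A homomorphism $h\colon M\to N$ is \emph{radical} if $1_M-gh$ is invertible for all $g\colon N\to M$. The radical maps form an ideal in the module category \cite{Kel}. In particular, a finite matrix of radical maps is radical.

We write $h\equiv h'$ if $(h-h')^{(I)}$ is radical for every set $I$. This relation is compatible with addition, with composition on either side, and with direct sums of copies of a map. We call $h$ \emph{nearly regular} if $h\equiv hsh$ for some $s\colon N\to M$.
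\end{dfn}

\noindent
Lemmas \eqref{lem:nil} and \eqref{lem:reg}(a) are versions of \cite[thm.\,1.4.6 and 1.4.4]{Xu}.

\begin{lem}\label{lem:nil}
Let $h\colon M\to N$ satisfy $h\equiv0$. Given $m\in M$ and maps $g_0,g_1,\ldots\colon N\to M$, one has $g_nh\cdots g_1hg_0h(m)=0$ for large $n$.
\end{lem}

\begin{proof}
Let $\theta$ be the endomorphism of $M^{(\mathbb{N}_0)}$ which sends summand $n$ to summand $n+1$ by $g_nh$. It is radical, so $(m,0,0,\ldots)=(1-\theta)(m_0,m_1,\ldots)$ for some sequence with finite support. This means that $m_0=m$ and $m_{n+1}=g_nh(m_n)$.
\end{proof}

\begin{lem}\label{lem:reg}
Let $u\colon M\to E$ be an $\E$--preenvelope, and let $d\colon E\to N$ satisfy $du=0$.
\begin{itemize}
\item[(a)] If $u$ is an envelope, then $d\equiv0$.
\item[(b)] If every endomorphism $e$ of $E$ with $eu=0$ factors through $d$, then $d$ is nearly regular.
\end{itemize}
\end{lem}

\begin{proof}
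(a) As $(1-gd)u=u$ for all $g$, the map $d$ is radical. It therefore suffices to show that the preenvelope $u^{(I)}$ is again an envelope. Write $E^{(I)}=E'\oplus K$ as in \eqref{fct:env}(a), and let $e$ be the projection onto $K$. An element $z\in K$ lies in $E^{(J)}$ for some finite $J\subseteq I$. The composite
\[
e_J\colon E^{(J)}\longrightarrow E^{(I)}\stackrel{e}{\longrightarrow}E^{(I)}\longrightarrow E^{(J)}
\]
is a finite matrix whose entries vanish on $u(M)$, so it is radical. Since $e_J(z)=z$, we get $z=0$.

(b) Write $E=E'\oplus K$ as in \eqref{fct:env}(a). By assumption, the projection $e$ onto $K$ has the form $sd$. Then $d-dsd=d(1-e)$ factors through $d|_{E'}$, and $d|_{E'}\equiv0$ by (a).
\end{proof}

\begin{dfn}
Starting from $M^0=M$, choose $\E$--envelopes $M^n\to E^n$ with cokernels $M^{n+1}$. The resulting complex
\[
E^\bullet=\;0\longrightarrow E^0\stackrel{d^0}{\longrightarrow}E^1\stackrel{d^1}{\longrightarrow}E^2\longrightarrow\cdots
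\]
is the \emph{minimal $\E$--coresolution} of $M$. Lemma \eqref{lem:reg}(a) gives $d^n\equiv0$ for all $n$.
\end{dfn}

\begin{prp}\label{prp:cone}
Let $E^\bullet$ be the minimal $\E$--coresolution of a module, and assume one of the following:
\begin{itemize}
\item[(1)] $n\geqslant3$;
\item[(2)] $n\geqslant1$, and $\E$ is the right half of a hereditary cotorsion pair $(\X,\E)$.
\end{itemize}
Then $E^n\otimes f$ is nearly regular for every map $f\colon F'\to F$ of free modules.
\end{prp}

\begin{proof}
Let $G$ be the shifted mapping cone of $E^\bullet\otimes f$, given by
\[
G^j=(E^{j-1}\otimes F)\oplus(E^j\otimes F'),\qquad
\partial^j=\begin{pmatrix}-d^{j-1}\otimes F&E^j\otimes f\\0&d^j\otimes F'\end{pmatrix}.
\]
It consists of modules from $\E$. We first verify that Lemma \eqref{lem:reg}(b) applies to $\partial^n$.

Assume (1), and let $N\in\E$. The complex $\Hom(E^\bullet,N)$ is exact at $\Hom(E^j,N)$ for $j\geqslant1$. By the long exact sequence of the cone, $\Hom(G,N)$ is exact at $\Hom(G^j,N)$ for $j\geqslant2$. For $j=n-1$ this says that $u\colon\Coker\partial^{n-2}\to G^n$ is a preenvelope. For $j=n$ it gives the required factorizations through $\partial^n$.

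Assume (2). By \eqref{fct:env}(b), the complex $E^\bullet$ is exact in each degree $j\geqslant1$, with cycle module $M^j\in\X$. Hence, for $j\geqslant2$, the complex $G$ is exact in degree $j$, and there is an exact sequence
\[
0\longrightarrow M^{j-1}\otimes F\longrightarrow\Ker\partial^j\longrightarrow M^j\otimes F'\longrightarrow0,
\]
which shows that $\Ker\partial^j\in\X$. So for $j\geqslant1$ the inclusion $\Ker\partial^j\to G^j$ has cokernel in $\X$, and it is a preenvelope. The case $j=n$ provides $u$, and the case $j=n+1$ provides the factorizations.

In both cases we get $\partial^n\equiv\partial^ns\,\partial^n$ for some $s$. Put $\varphi=E^n\otimes f$. Since $d^{n-1}\equiv0$ and $d^n\equiv0$, we have
\[
\partial^n\equiv\begin{pmatrix}0&\varphi\\0&0\end{pmatrix}.
\]
Comparing upper right entries gives $\varphi\equiv\varphi t\varphi$, where $t$ is the lower left entry of $s$.
\end{proof}

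\begin{cor}\label{cor:split}
Let $R$ be noetherian, and let $W=E^n$ be as in Proposition \eqref{prp:cone}.
\begin{itemize}
\item[(a)] $H^j_\fa(W)=0$ for all ideals $\fa$ and all $j>0$.
\item[(b)] If $W_\p$ is a non-zero free $R_\p$--module, then $\p$ is a minimal prime.
\end{itemize}
\end{cor}

\begin{proof}
Let $x\in R$, and take $f\colon R\to R$ to be multiplication by $x$. We get an endomorphism $t$ of $W$ with $x(1-xt)\equiv0$. By Lemma \eqref{lem:nil}, each element of $W$ is killed by a power of $x(1-xt)$. As $x$ and $1-xt$ are comaximal in $R[t]$, it follows that
\[
W=\Gamma_{(x)}W\oplus\Gamma_{(1-xt)}W .
\]
On the second summand $xt$ is invertible, and hence so is $x$. Therefore:
\[
\tag{$*$}\text{$W\longrightarrow W_x$ is a split epimorphism for every $x\in R$.}
\]
So the \v{C}ech complex $W\to W_x$ is homotopy equivalent to $\Gamma_{(x)}W$. This module is a summand of $W$ and thus inherits $(*)$. Induction on the number of generators of $\fa$ proves (a).

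In (b), property $(*)$ shows that $R_\p\to(R_\p)_x$ is onto. For $x\in\p$, Nakayama's lemma then gives $(R_\p)_x=0$, so $x$ is nilpotent in $R_\p$.
\end{proof}

\section{Envelopes by the Bass class}

\noindent
This section proves Theorem \eqref{thm:B}. We first construct the cotorsion pair, and then treat necessity and sufficiency of the conditions in turn. From now on we write $\X={}^\perp\B$.

\medskip\noindent
When $C$ is a module, descriptions of the following kind are due to Sun \cite{Sun}.

\begin{prp}\label{prp:pair}
There is a countable set $\cS$ of finitely generated modules such that
\[
\B=\cS^\perp\qquad\text{and}\qquad\A=\{M\mid\Tor^R_1(\cS,M)=0\}.
\]
The pair $(\X,\B)$ is a complete hereditary cotorsion pair. Moreover, $\cS$ contains a module $L$, along with its syzygies, for which $V_C=\{\p\mid\pd_{R_\p}L_\p=\infty\}$.
\end{prp}

\begin{proof}
We may assume that $\sup C=0$, and that $C$ is a complex of finitely generated free modules with $C_j=0$ for $j\ll0$. For $n\geqslant0$ let $C_{\leqslant n}\subseteq C$ and $C_{>n}=C/C_{\leqslant n}$ be the hard truncations. Let $K_n$ be the cone of the map
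\[
\rho_n\colon R\longrightarrow\Hom(C_{\leqslant n},C)
\]
which sends $1$ to the inclusion. It is again a complex of finitely generated free modules which vanishes in low degrees. Since $R\simeq\Hom(C,C)$, we have $K_n\simeq\Sigma\Hom(C_{>n},C)$, and thus $\sup K_n\leqslant-n$.

Let $N$ be a module and put $Y=\RHom(C,N)$. As $C_{\leqslant n}$ is a finite free complex, $\RHom(\rho_n,N)$ can be identified with the composite
\[
\varepsilon_n\colon C_{\leqslant n}\otimes Y\longrightarrow C\otimes Y\stackrel{\varepsilon}{\longrightarrow}N .
\]
Hence $\Cone\varepsilon_n\simeq\Sigma\RHom(K_n,N)$, and there is a triangle
\[
C_{>n}\otimes Y\longrightarrow\Cone\varepsilon_n\longrightarrow\Cone\varepsilon\longrightarrow .
\]
Suppose that $\inf Y\geqslant0$; by \eqref{fct:C}(b) this holds if $N\in\B$. Then $Y$ is homologically bounded and $\inf(C_{>n}\otimes Y)>n$. So the two cones have the same homology in degrees $\leqslant n$, and $\varepsilon$ is invertible if and only if $\inf\Cone\varepsilon_n>n$ for all $n$. We conclude that
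\[
N\in\B\iff\inf\RHom(P,N)\geqslant0\ \text{ for all }P\in\{C,K_0,\Sigma K_1,\Sigma^2K_2,\ldots\}.
\]

Each of these complexes has $\sup P\leqslant0$. Thus $P_{\geqslant0}$ is a free resolution of $L_P=\Coker(P_1\to P_0)$, and $\Ext^j(L_P,N)\cong H_{-j}\RHom(P,N)$ for $j>0$. Let $\cS$ consist of the modules $L_P$ and their syzygies, and put $L=L_C$. Then $\B=\cS^\perp$, and $L$ is as claimed. The cotorsion pair is complete by \eqref{fct:env}(c), and it is hereditary because $\cS$ is closed under syzygies. The formula for $\A$ follows from \eqref{fct:C}(c) and the isomorphism $\Tor_1(S,M)^+\cong\Ext^1(S,M^+)$.
\end{proof}

\begin{lem}\label{lem:acyclic}
If $\B$ is enveloping and $V(\fa)\subseteq V_C$, then $H^j_\fa(B)=0$ for all $B\in\B$ and $j>0$.
\end{lem}

\begin{proof}
For each module $M$ choose a $\B$--envelope,
\[
0\longrightarrow M\longrightarrow B(M)\longrightarrow X(M)\longrightarrow0,
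\]
taking the identity if $M\in\B$. Fix $j>0$ and put $\Phi(M)=H^j_\fa(B(M))$. Corollary \eqref{cor:split}(a), with $n=1$, gives $\Phi(X(M))=0$.

A map $M\to N$ extends to a map $B(M)\to B(N)$. The difference of two extensions factors through $X(M)$, and hence through $B(X(M))$. Therefore $\Phi$ is a well-defined $R$--linear functor. It sends $M\to B(M)$ to an isomorphism.

\medskip\noindent
\emph{Claim: $\Phi$ takes every exact sequence $0\to K\to M\to X\to0$ with $X\in\X$ to a split exact sequence.}

\medskip
Put $Y=B(M)/K$. The exact sequence
\[
\tag{$\dagger$}0\longrightarrow X\longrightarrow Y\longrightarrow X(M)\longrightarrow0
\]
shows that $Y\in\X$, so $K\to B(M)$ is a preenvelope. By \eqref{fct:env}(a), the sequence $K\to B(M)\to Y$ is the direct sum of $K\to B(K)\to X(K)$ and a sequence $0\to W\stackrel{=}{\to}W$. Consequently
\[
0\longrightarrow\Phi(K)\longrightarrow\Phi(M)\longrightarrow\Phi(Y)\longrightarrow0
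\]
is split exact. In particular, $\Phi$ preserves injectivity of all monomorphisms with cokernel in $\X$. Applied to $(\dagger)$, this shows that $\Phi(X)\to\Phi(Y)$ is injective. It is also surjective, since $\Phi(M)\to\Phi(Y)$ factors through it. The claim follows.

\medskip
Let $F$ be a resolution, by finitely generated free modules, of the module $L$ from Proposition \eqref{prp:pair}. All syzygies of $L$ are in $\X$, so the complex $\Phi(F)\cong F\otimes\Phi(R)$, augmented by $\Phi(L)$, is contractible. Suppose that $\Phi(R)\neq0$, and pick $\q\in\Ass\Phi(R)$. Then $\q\in V(\fa)\subseteq V_C$. Applying $\Hom(R/\q,-)_\q$, we find that $F\otimes N$ is exact in positive degrees for a non-zero vector space $N$ over the residue field of $R_\q$. So $L_\q$ is free, which is a contradiction. Hence $\Phi(R)=0$.

Since $B(R^{(I)})$ is a summand of $B(R)^{(I)}$, the functor $\Phi$ vanishes on free modules. By the claim it vanishes on $\X$. As $j$ was arbitrary, we have $H^j_\fa(W)=0$ for all $W\in\X\cap\B$ and all $j>0$.

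Finally, let $B\in\B$. Completeness yields an exact sequence $0\to B'\to W\to B\to0$ with $B'\in\B$ and $W\in\X\cap\B$. Thus $H^j_\fa(B)\cong H^{j+1}_\fa(B')$ for $j>0$. The functor $H^j_\fa$ is zero for large $j$, so descending induction finishes the proof.
\end{proof}

\begin{prp}\label{prp:nec}
If $\B$ is enveloping, then $V_C\subseteq Z_C$ and $U=\Spec R\setminus V_C$ is affine.
\end{prp}

\begin{proof}
Let $\p\in V_C$ and put $i=\inf C_\p$. Soft truncation of an injective resolution shows that $C_\p$ is quasi-isomorphic to a complex
\[
0\longrightarrow I_s\longrightarrow\cdots\longrightarrow I_{i+1}\longrightarrow N\longrightarrow0,
\]
where the $I_j$ are injective $R$--modules and $N$ sits in degree $i$. By \eqref{fct:C}(a), the complex $C_\p$ belongs to the Bass category, and hence $N\in\B$. Lemma \eqref{lem:acyclic} shows that all terms of this complex are $\Gamma_\p$--acyclic. Thus $\inf\RG_\p C_\p\geqslant i$, and $\p\in Z_C$ by \eqref{obs:VZ}(b).

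Next let $M$ be any module, and keep the notation of the previous proof. The module $X(M)$ embeds in $W=B(X(M))$, and $W\in\X$. For $\p\in U$ the module $W_\p$ is free by \eqref{obs:VZ}(a). So, by Corollary \eqref{cor:split}(b), the set $U_0=U\cap\Supp X(M)$ consists of minimal primes. It is finite and stable under both specialization and generalization in $U$. Therefore it is an open and closed subscheme of $U$ of dimension zero, and it contributes nothing to higher cohomology.

The sheaves associated with $M$ and $B(M)$ agree on $U\setminus U_0$. With Lemma \eqref{lem:acyclic} this gives
\[
H^1(U,\widetilde{M})\cong H^1(U,\widetilde{B(M)})\cong H^2_{V_C}(B(M))=0 .
\]
Every quasi-coherent sheaf on $U$ has the form $\widetilde M|_U$. Hence $U$ is affine by Serre's criterion \cite[thm.\,III.3.7]{Har}.
\end{proof}

\noindent
We turn to sufficiency, beginning with a single prime.

\begin{lem}\label{lem:local}
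Let $\p\in Z_C$ and $B\in\B$. Then $\RG_\p B_\p\simeq\Gamma_\p B_\p$, and there is an exact sequence
\[
0\longrightarrow N'\longrightarrow D\longrightarrow\Gamma_\p B_\p\longrightarrow0
\]
of $\p$--torsion modules from $\B$ in which $D$ is pure injective.
\end{lem}

\begin{proof}
Shift $C$ so that $\inf C_\p=0$. By \eqref{obs:VZ}(b), $T=\RG_\p C_\p$ is a module, and it is artinian over $R_\p$. Its subgroups of finite definition are $R_\p$--submodules, so they satisfy the descending chain condition. Thus every $T^{(I)}$ is pure injective \cite[thm.\,8.1]{JL}. By \eqref{fct:C}(a,c), both $T^{(I)}$ and $\RG_\p B_\p$ are in the Bass category. So it is enough to prove that $\RG_\p B_\p$ is a module, and a quotient of some $T^{(I)}$. For this we localize and assume that $(R,\m,k)$ is local with $\p=\m$.

Put $Y=\RHom(C,B)$, so that $B\simeq C\Lt Y$. We have
\[
k\Lt B\simeq(k\Lt C)\otimes_k(k\Lt Y)\qquad\text{and}\qquad H_0(k\Lt C)\neq0,
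\]
and therefore $\inf(k\Lt Y)\geqslant0$. Passing to extensions and direct limits gives $\inf(M\Lt Y)\geqslant0$ for every $\m$--torsion module $M$. Hence the functor $G=H_0(-\Lt Y)$ is right exact on $\m$--torsion modules. Also, $\RG_\m B\simeq T\Lt Y$ has no homology in negative degrees. It has none in positive degrees, as $B$ is a module. So $\RG_\m B\simeq G(T)$.

Let $y=(y_n)\in\varprojlim G(R/\m^n)$. For $t\in T$ choose $n$ with $\m^nt=0$, let $\lambda_t\colon R/\m^n\to T$ send $1$ to $t$, and put $\theta_y(t)=G(\lambda_t)(y_n)$. This is independent of $n$ and defines a homomorphism $\theta_y\colon T\to G(T)$.

The maps $\lambda_t$ are jointly surjective, and $G$ is right exact and preserves direct sums. So the images of the maps $G(\lambda_t)$ generate $G(T)$. The transition maps $G(R/\m^{n+1})\to G(R/\m^n)$ are onto, so every element of $G(R/\m^n)$ is a component of some $y$. Thus the images of the maps $\theta_y$ generate $G(T)$.
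\end{proof}

\begin{prp}\label{prp:suf}
Let $Z$ be a closed set with $V_C\subseteq Z\subseteq Z_C$ whose complement $U$ is affine. Then $\B$ is enveloping. If $Z=\Spec R$, then $\X$ is closed under direct limits.
\end{prp}

\begin{proof}
Consider the classes
\begin{align*}
\N&=\{N\in\B\mid\Supp N\subseteq Z\},\\
\Y&=\{Y\mid\Ext^j_R(Y,\N)=0\text{ for all }j>0\},\\
\LL&=\{Y\in\Y\mid\Supp Y\subseteq Z\},
\end{align*}
and note that $\X\subseteq\Y$.

List the finite set $Z$ as $\p_1,\ldots,\p_r$ in such a way that each $Z_i=\{\p_1,\ldots,\p_i\}$ is closed. By the structure theory of injective modules, the natural sequence
\[
0\longrightarrow\Gamma_{Z_{i-1}}I\longrightarrow\Gamma_{Z_i}I\longrightarrow\Gamma_{\p_i}I_{\p_i}\longrightarrow0
\]
is exact for injective $I$. Apply this to an injective resolution of $B\in\B$ and use Lemma \eqref{lem:local}. We find that $H^j_Z(B)=0$ for $j>0$, and that $\Gamma_ZB$ has a finite filtration with factors $\Gamma_\p B_\p$ for $\p\in Z$. In particular $\Gamma_ZB\in\N$. For $Y\in\LL$ it follows that
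\[
\RHom(Y,B)\simeq\RHom(Y,\RG_ZB)\simeq\RHom(Y,\Gamma_ZB),
\]
and so $\LL\subseteq\X$.

\medskip
We show next that $\Y$ is closed under direct limits. Let $0\to Y''\to Y'\to Y\to0$ be pure exact with $Y',Y''\in\Y$. Then $\Ext^j(Y,\N)=0$ for $j\geqslant2$, and $\Ext^1(Y,D)=0$ for every pure injective $D\in\N$. For $B\in\N$ and $\p\in Z$, Lemma \eqref{lem:local} now gives an exact sequence
\[
0=\Ext^1(Y,D)\longrightarrow\Ext^1(Y,\Gamma_\p B_\p)\longrightarrow\Ext^2(Y,N')=0 .
\]
The filtration of $B=\Gamma_ZB$ shows that $\Ext^1(Y,B)=0$. Thus $Y\in\Y$, and Lemma \eqref{lem:lim} applies. It follows that $\LL$ is closed under extensions and direct limits. If $Z=\Spec R$ then $\X=\Y$, which proves the last assertion.

\medskip
Let $Q$ be the coordinate ring of $U$. Since $U$ is affine, $Q$ is flat over $R$, the functor $H^2_Z$ is zero, and every module $X$ fits into an exact sequence
\[
0\longrightarrow\Gamma_ZX\longrightarrow X\longrightarrow Q\otimes X\longrightarrow H^1_Z(X)\longrightarrow0 .
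\]
For $S\in\cS$, the $Q$--module $Q\otimes S$ is projective by \eqref{obs:VZ}(a). Hence all $Q$--modules belong to $\cS^\perp=\B$.

Given a module $M$, choose an exact sequence $0\to M\to B\to X\to0$ with $B\in\B$ and $X\in\X$. From $H^1_Z(B)=0=H^2_Z(M)$ we get $H^1_Z(X)=0$, so $X/\Gamma_ZX\cong Q\otimes X$. By Lazard's theorem, $Q\otimes X$ is a direct limit of finite sums of copies of $X$, so it lies in $\Y$. As $\Y$ is closed under kernels of epimorphisms, we obtain $\Gamma_ZX\in\LL$. The kernel $B'$ of the surjection $B\to Q\otimes X$ lies in $\B$ by \eqref{fct:C}(a). So we have an exact sequence
\[
0\longrightarrow M\longrightarrow B'\longrightarrow\Gamma_ZX\longrightarrow0
\]
with $B'\in\B\subseteq\LL^\perp$ and $\Gamma_ZX\in\LL$. It splits if $M\in\LL^\perp$, and hence $\LL^\perp=\B$. By \eqref{fct:env}(d), every $M$ has a $\B$--envelope.
\end{proof}

\begin{thm}\label{thm:B}
The pair $({}^\perp\B,\B)$ is a complete hereditary cotorsion pair. Moreover:
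\begin{itemize}
\item[(a)] $\B$ is enveloping if and only if $V_C\subseteq Z_C$ and $\Spec R\setminus V_C$ is affine.
\item[(b)] The pair is perfect if and only if $Z_C=\Spec R$.
\end{itemize}
\end{thm}

\begin{proof}
The first assertion is in Proposition \eqref{prp:pair}. Part (a) follows from Proposition \eqref{prp:nec} and from Proposition \eqref{prp:suf} with $Z=V_C$. If $Z_C=\Spec R$, then the pair is perfect by Proposition \eqref{prp:suf} and \eqref{fct:env}(d).

Conversely, let the pair be perfect. Then $V_C\subseteq Z_C$ by (a), so consider $\p\notin V_C$. Let $M$ be an $R_\p$--module and let $\pi\colon X\to M$ be its $\X$--cover, which is surjective. For $s\notin\p$ there is a map $g\colon X\to X$ with $\pi g=s^{-1}\pi$. Then $sg$ is an automorphism, so $s$ acts invertibly on $X$. Hence $X=X_\p$, and this module is free over $R_\p$ by \eqref{obs:VZ}(a). Thus $\pi$ is a projective cover over $R_\p$. By \eqref{fct:env}(e) the ring $R_\p$ is artinian, so $\p\in\Min R\subseteq Z_C$.
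\end{proof}

\section{Envelopes by the Auslander class}

\noindent
We now prove Theorems \eqref{thm:A} and \eqref{thm:C}. The necessity in both comes from the following result.

\begin{prp}\label{prp:perfect}
Let $R$ be any commutative ring, and let $\E$ be an enveloping class which contains $R$ and is closed under direct sums. Let $L$ be a module with a resolution $F$ by finitely generated free modules, such that $\Tor^R_j(L,\E)=0$ for all $j>0$. Then $R\cong R'\times R''$, where $R'$ is perfect and $R''\otimes L$ has finite projective dimension.
\end{prp}

\begin{proof}
Write $F^*=\Hom(F,R)$ and $M=\Coker(F_0^*\to F_1^*)$. Since $\Hom(F^*,N)\cong F\otimes N$, the complex
\[
0\longrightarrow M\longrightarrow F_2^*\longrightarrow F_3^*\longrightarrow\cdots
\]
becomes exact under $\Hom(-,N)$ for every $N\in\E$. By the comparison theorem, the minimal $\E$--coresolution $E^\bullet$ of $M$ is homotopy equivalent to $F_2^*\to F_3^*\to\cdots$. The differentials of $E^\bullet$ are radical, so an endomorphism of $E^\bullet$ which is homotopic to the identity is invertible. Hence $P=E^3$ is a summand of $F_5^*$.

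The rank of $P$ is locally constant. Thus $R\cong R'\times R''$, where $R''\otimes P=0$ and $P$ is a projective generator for $R'$. For every $R''$--module $N$, the module $\Tor_5(L,N)$ is a subquotient of $\Hom(P,N)=0$. So $R''\otimes L$ has projective dimension at most $4$.

Let $f$ be a map of free $R$--modules. By Proposition \eqref{prp:cone}, $P^m\otimes f$ is nearly regular for all $m$. For some $m$, the map $R'\otimes f$ is a direct summand of $P^m\otimes f$. Taking the corresponding diagonal entry in the defining congruence shows that $R'\otimes f$ is nearly regular. Hence all maps of free $R'$--modules are nearly regular.

Let $\fb$ be an ideal of $R'$, and choose $f\colon R'^{(I)}\to R'$ with image $\fb$. Write $f\equiv ftf$. Then $ft$ is multiplication by some $b\in\fb$, and $h=(1-b)f$ satisfies $h\equiv0$. Given $x_0,x_1,\ldots\in(1-b)\fb$, choose an element $z$ and maps $g_n$ with $h(z)=x_0$ and $hg_n=x_{n+1}$. Lemma \eqref{lem:nil} gives $x_n\cdots x_0=0$ for large $n$. So $(1-b)\fb$ is T--nilpotent, and in particular it lies in the Jacobson radical $J$ of $R'$.

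It follows that the image of $\fb$ in $R'/J$ is generated by the idempotent $b+J$. Thus $R'/J$ is semisimple. For $\fb=J$ the element $1-b$ is a unit, so $J$ is T--nilpotent. Therefore $R'$ is perfect.
\end{proof}

\begin{thm}\label{thm:A}
The class $\A$ is enveloping if and only if $V_C\subseteq\Min R$.
\end{thm}

\begin{proof}
If $\A$ is enveloping, apply Proposition \eqref{prp:perfect} to $\E=\A$ and the module $L$ of Proposition \eqref{prp:pair}. We get $V_C\subseteq\Spec R'$ for an artinian factor $R'$ of $R$.

Conversely, let $V_C\subseteq\Min R$. Being closed, $V_C$ is a finite set of isolated points. So $R$ is a product of artinian local rings and a ring over which $V_C$ is empty, and we may treat the factors separately. If $V_C$ is empty, then $\cS$ consists of projective modules by \eqref{obs:VZ}(a), so every module is in $\A$. If $R$ is artinian local, then $C$ is a shift of a module by \eqref{obs:VZ}(c), and $\B$ is enveloping by Theorem \eqref{thm:B}. Hence $\A$ is enveloping by \cite[thm.\,3.7]{Hua}.
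\end{proof}

\noindent
Over an arbitrary commutative ring, a semidualizing module $C$ is required to have a resolution by finitely generated free modules. The classes $\A$ and $\B$ are defined as before, except that $C\Lt M$ and $\RHom(C,N)$ are required to be modules. The functors $C\otimes-$ and $\Hom(C,-)$ are then inverse equivalences between them, and both classes are closed under direct sums \cite[prop.\,4.1 and 4.2]{HW}. Also, $M\in\A$ if and only if $M^+\in\B$ \cite[prop.\,3.2]{Hua}. So \eqref{fct:C}(b,c) hold, and the construction of the cotorsion pair in Proposition \eqref{prp:pair} applies without change.

\begin{thm}\label{thm:C}
For a semidualizing module $C$ over any commutative ring $R$, the following are equivalent:
\begin{itemize}
\item[(i)] $\B$ is enveloping.
\item[(ii)] $\A$ is enveloping.
\item[(iii)] $R\cong R'\times R''$, where $R'$ is perfect and $R''\otimes C$ is projective.
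\end{itemize}
The cotorsion pair $({}^\perp\B,\B)$ is perfect if and only if $R$ is a perfect ring.
\end{thm}

\begin{proof}
The implication (i)$\Rightarrow$(ii) is \cite[thm.\,3.7]{Hua}. For (ii)$\Rightarrow$(iii), apply Proposition \eqref{prp:perfect} to $\E=\A$ and $L=C$. The count of Betti numbers in \eqref{obs:VZ}(a) shows that a semidualizing module of finite projective dimension is projective of rank one.

Assume (iii). Over $R''$ the Bass class contains all modules, so we may suppose that $R$ is perfect. By \eqref{fct:env}(d) it suffices to show that every direct limit $X$ of modules from $\X$ lies in $\X$.

Choose an exact sequence $0\to X\to W\to X'\to0$ with $W\in\B$ and $X'\in\X$. For $A\in\A$ we have $A^+\in\B$, so $\Tor_1(-,A)$ vanishes on $\X$. It therefore vanishes on $X$ and on $W$. Write $W\cong C\otimes F$ with $F\in\A$, and take an exact sequence $0\to F^+\to I\to N\to0$ with $I$ injective. Its terms are in $\B$, so we get an exact sequence
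\[
0\longrightarrow W^+\longrightarrow\Hom(C,I)\longrightarrow A\longrightarrow0
\]
with $A=\Hom(C,N)\in\A$. This sequence splits, because $\Ext^1(A,W^+)\cong\Tor_1(W,A)^+=0$. Tensoring with $C$ shows that $F^+$ is a summand of $I$. Thus $F$ is flat, and hence projective. So $W$ is a summand of a direct sum of copies of $C$, and $W\in\X$. As the cotorsion pair is hereditary, $X\in\X$. This proves (i), and it shows that the pair is perfect when $R$ is.

Finally, if the pair is perfect then (iii) holds. Over $R''$ the class $\X$ consists of the projective modules, so $R''$ is perfect as well.
\end{proof}

\noindent
The implication (ii)$\Rightarrow$(i) depends on commutativity.

\begin{exa}\label{exa:nc}
Let $\Lambda$ be the ring of triangular $2\times2$ matrices over $\ZZ$. Its modules are the maps $M_1\to M_2$ of abelian groups. The exact sequence
\[
0\longrightarrow(0\to\ZZ)\longrightarrow(\ZZ\stackrel{=}{\to}\ZZ)\longrightarrow(\ZZ\to0)\longrightarrow0
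\]
shows that $C=(\ZZ\stackrel{=}{\to}\ZZ)\oplus(\ZZ\to0)$ satisfies $\Ext^1_\Lambda(C,M)\cong\Coker(M_1\to M_2)$, and that $C$ is a tilting module of projective dimension one. Let $S$ be its endomorphism ring, acting on the right. By the tilting theorem \cite{Miy}, ${}_\Lambda C_S$ is a semidualizing bimodule with $\pd C_S\leqslant1$, and
\[
\A=\Ker\Tor^S_1(C,-),\qquad\B=\Ker\Ext^1_\Lambda(C,-).
\]
The class $\A$ is closed under submodules and products. So every $S$--module has a largest quotient in $\A$, and this quotient is an $\A$--envelope.

The class $\B$ consists of the surjective maps. The inclusion of $(0\to\ZZ/2)$ in $(\ZZ\twoheadrightarrow\ZZ/2)$ is a $\B$--preenvelope with indecomposable target. It is not an envelope, since it is fixed by multiplication by $3$. By \eqref{fct:env}(a), the module $(0\to\ZZ/2)$ has no $\B$--envelope. Thus the converse of \cite[thm.\,3.7(2)]{Hua} is false.
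\end{exa}

\begin{cor}\label{cor:G}
Let $R$ be a commutative noetherian ring with a dualizing complex, and let $V$ be its non-Gorenstein locus.
\begin{itemize}
\item[(a)] The modules of finite Gorenstein flat dimension form an enveloping class if and only if $V\subseteq\Min R$.
\item[(b)] The modules of finite Gorenstein injective dimension form an enveloping class if and only if $V\subseteq\Ass R$ and $\Spec R\setminus V$ is affine.
\end{itemize}
If $R$ is Cohen--Macaulay and local, then each condition says that $R$ is Gorenstein or artinian.
\end{cor}

\begin{proof}
For a dualizing complex $C$, the two classes are $\A$ and $\B$ by \cite[thm.\,4.1 and 4.4]{CFH}. Moreover $V_C=V$ and $Z_C=\Ass R$. Now apply Theorems \eqref{thm:A} and \eqref{thm:B}.
\end{proof}

\begin{exa}
Let $k$ be a field and let $C$ be a dualizing complex. In each ring below, $V_C$ consists of a single embedded point, the origin.

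(a) For $R=k[[x,y]]/(x^2,xy)$, the pair $({}^\perp\B,\B)$ is perfect but $\A$ is not enveloping. So Huang's implication does not extend to complexes.

(b) For $R=k[x,y]/(x^2,xy)$, the class $\B$ is enveloping but the pair is not perfect.

(c) For $R=k[[x,y,z]]/(x^2,xy,xz)$, one has $V_C\subseteq Z_C$, but the punctured spectrum is not affine. So $\B$ is not enveloping.
\end{exa}

\end{document}
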